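# Martingale representation by mark insertion: an exact formula, sharp bounds, and the aggregation problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blacque-Florentin and Cont obtain the jump integrand of a square-integrable martingale as the $L^2$ closure of a pathwise mark-insertion operator, for random measures with no predictable jump times. We show that no closure is needed: insertion gives the jump integrand of every local martingale, for every integer-valued random measure. We also find the best constants for the representation in $L^p$ and weak $L^1$. Finally, we answer a question of Possamaï, Rodrigues and Saplaouras on whether jump integrands can be chosen independently of the probability measure.

## 1. Known results and what is new

Let $X$ be a continuous local martingale, $J$ an integer-valued random measure with compensator $\mu$, and $\tilde J=J-\mu$. By results of Kunita–Watanabe and Jacod, every local martingale can be written

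$$Y=Y_0+M+N,\qquad M=\phi\cdot X+\psi*\tilde J,\tag{1}$$

with $N$ orthogonal to $X$ and $J$ [JS, III.4.11 and III.4.20]. There $\psi$ is built from an abstract conditional expectation, which depends on the law $P$. The best results known to us on $\psi$ are as follows.

**Identification.** Blacque-Florentin and Cont [BC, Theorems 3.4 and 3.7] assume $\mu(\{t\}\times E)=0$ for all $t$, and $Y_T\in L^2$. They obtain $(\phi,\psi)$ by closing a pathwise operator defined on integral functionals, and extending it by zero on the orthogonal complement. They compute $\psi$ directly when $Y$ is itself a functional that satisfies a compatibility condition [BC, Proposition 3.10]. Other explicit formulas need Poisson structure [LP], a Papangelou intensity [FPT], discrete jump times [CM, HMR], or Markov structure [JMP, BR].

**Norm bounds.** The main theorem of [BC] is an $L^2$ isometry. Yaroslavtsev [Ya] found the best $L^p$ constants for the Meyer–Yoeurp and Yoeurp decompositions, in which each jump goes wholly to one summand. In (1) a jump is split between $M$ and $N$. Thus $M$ may jump when $Y$ does not, and $M$ need not be differentially subordinate to $Y$.

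**Dependence on the law.** The theory of second-order BSDEs with jumps in [KPZ] uses a single $\psi$ for a whole family of laws. Possamaï, Rodrigues and Saplaouras [PRS, §1] report that the existence of such an *aggregator* has been claimed without a rigorous proof. They write: "We were not able to confirm this claim and doubt that the aggregation of these integrands is possible in general."

We prove three results.

- **Theorem A** removes the closure, square integrability, the condition on $\mu$, and the compatibility condition from the identification of $\psi$ in [BC]. It also identifies the jumps of $N$ and gives a Clark–Ocone formula for an arbitrary law.
- **Theorem B** extends the isometry to all $1<p<\infty$ and to weak $L^1$, with the best constants for the projection.
- **Theorem C** answers the aggregation question. Aggregation holds for uniformly continuous data and fails for bounded Borel data. For bounded data and zero generator, it is restored if the increasing process is allowed to be optional.

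The tools are classical. We use a $\sigma$-field between the predictable and optional ones, in the spirit of Lenglart [Le] and Gal'chuk [Ga], a version of Knight's prediction process [Kn], and Burkholder's method [Bu1, Bu2]. The proof of C(iii) follows the idea of the Mertens decomposition. We claim nothing new about the identification of $\phi$.

## 2. Setting and statements

### 2.1 The decomposition

Fix $T<\infty$ and a filtered space $(\Omega,\mathcal F,\mathbb F,P)$ satisfying the usual conditions. Let $\mathcal P$ be the predictable $\sigma$-field on $\Omega\times(0,T]$. Processes and random sets are identified up to evanescence. A set is *thin* if it is a countable union of graphs of stopping times. Statements at a stopping time $\tau$ are meant on $\{\tau\le T\}$, and conditional expectations are taken in the generalized ($\sigma$-integrable) sense.

Let $(E,\mathcal E)$ be standard Borel and $E_\partial=E\cup\{\partial\}$. As in [JS, §II.1], an integer-valued random measure is

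$$J=\sum_{t\in D}\delta_{(t,\beta_t)},$$

where $\beta$ is optional with values in $E_\partial$, the set $D=\{\beta\neq\partial\}$ is thin, and $m(\cdot)=\mathbb E\int 1_{(\cdot)}\,dJ$ is $\sigma$-finite on $\mathcal P\otimes\mathcal E$. We assume nothing more about $J$.

Put $a_t=\mu(\{t\}\times E)\le1$. For a predictable field $\psi$, put $\hat\psi_t=\int\psi(t,z)\,\mu(\{t\},dz)$. If $\sigma$ is a predictable time and $\psi\ge0$, then

$$\mathbb E[\psi(\sigma,\beta_\sigma)1_D(\sigma)\mid\mathcal F_{\sigma-}]=\hat\psi_\sigma .\tag{2}$$

Set $\tilde\psi_t=\psi(t,\beta_t)1_D(t)-\hat\psi_t$. The field $\psi$ is *integrable* if $\hat\psi$ converges absolutely and $(\sum_{s\le\cdot}\tilde\psi_s^2)^{1/2}$ is locally integrable. Then $\psi*\tilde J$ is the purely discontinuous local martingale with jumps $\tilde\psi$. It depends only on the $m$-class of $\psi$.

An *integral* is a local martingale $\phi\cdot X+\psi*\tilde J$. A *residual* is a local martingale $N$ with $N_0=0$, $[N,X]=0$, and

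$$\mathbb E\int h\,\Delta N\,dJ=0\quad\text{for every predictable field }h\text{ with }\mathbb E\int|h\,\Delta N|\,dJ<\infty.\tag{3}$$

Both classes are vector spaces, stable under integration of bounded predictable processes. By the results of [JS] cited above, every special semimartingale is

$$Y=Y_0+A+M+N,\tag{4}$$

with $A$ predictable of finite variation, $M=\phi\cdot X+\psi*\tilde J$ an integral, and $N$ a residual. The terms are unique (see after Lemma 1). Any integrable field with the same integral as $\psi$ is called a *jump integrand* of $Y$.

Let $\mathcal L=\mathcal P\vee\sigma(\beta)$. The $\mathcal L$-measurable processes are those of the form $h(t,\beta_t)$, with $h$ a predictable field on $E_\partial$. In particular, $\Delta M$ and $M$ are $\mathcal L$-measurable.

A stopping time $\tau$ with values in $(0,T]\cup\{\infty\}$ is *observable* if its graph lies in $\mathcal L$. Put $\mathcal G_\tau=\mathcal F_{\tau-}\vee\sigma(\beta_\tau)$. The $\mathcal G_\tau$-measurable variables are the values at $\tau$ of $\mathcal L$-measurable processes.

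### 2.2 The pathwise formula

A *history space* is a measurable space $(\Omega,\mathcal F^0)$ with three maps.

1. A jointly measurable stopping map $(t,\omega)\mapsto\omega^t$, with $(\omega^t)^s=\omega^{s\wedge t}$ and $\omega^T=\omega$. It defines the raw filtration $\mathcal F^0_t=\sigma(\omega\mapsto\omega^t)$.
2. A jointly measurable mark $\beta_t(\omega)=\beta_t(\omega^t)\in E_\partial$.
3. An insertion map $(t,\omega,z)\mapsto\omega^{t,z}\in\Omega$, for $t>0$ and $z\in E_\partial$, which is predictable for the raw filtration and satisfies $\omega^{t,\beta_t(\omega)}=\omega^t$.

There are two main examples.

- **The histories of [BC]**, with their measurability conventions. Write them as $(w,j)$, where $j$ is the point measure and $w$ collects the coordinates that are continuous in time. Then $\omega^{t,z}=(w^t,j^{t-}+\delta_{(t,z)})$, with $\delta_{(t,\partial)}=0$. Any auxiliary coordinate that jumps must be recorded in the marks.
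- **Skorokhod space**, with $\beta_t=\Delta\omega_t$, $\partial=0$, and $\omega^{t,z}=\omega^{t-}+z1_{[t,T]}$.

A *functional* is a jointly measurable real function with $F(t,\omega)=F(t,\omega^t)$. Its jump derivative, as in [BC], is

$$\nabla_JF(t,z,\omega)=F(t,\omega^{t,z})-F(t,\omega^{t,\partial}).\tag{5}$$

This is a raw predictable field, and its definition involves no probability measure.

Given a law $P$, let $\mathbb F$ be the usual augmentation of the raw filtration. Call $P$ *admissible* if $\beta$ defines an integer-valued random measure. On Skorokhod space every law is admissible.

Outside one null set, an $\mathbb F$-predictable field equals a raw predictable one. Also $F(t,\omega)=F(t,\omega^{t,\beta_t})$ for every functional. Hence the $\mathcal L$-measurable processes are exactly those indistinguishable from functionals, and $\mathcal G_\tau=\sigma(\tau,\omega^\tau)$ up to null sets.

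A martingale need not be a functional, because $\mathbb F$ also sees the immediate future. We therefore call a functional $F$ a *value functional* of $Y$ if

$$F_\tau=\mathbb E[Y_\tau\mid\tau,\omega^\tau]\quad\text{for every observable }\tau.$$

Any functional indistinguishable from $Y$ is a value functional of $Y$.

**Theorem A.** *Let $P$ be an admissible law on a history space, and let $Y$ be a special semimartingale, decomposed as in (4).*

*(i) $Y$ has a value functional. Every value functional satisfies $F=Y-\Delta N$ on $(0,T]$.*

*(ii) For every value functional $F$, the field $\nabla_JF$ is integrable and*

$$Y=Y_0+A+\phi\cdot X+(\nabla_JF)*(J-\mu)+N .$$

*(iii) If $\Omega$ is standard Borel, there is a non-anticipative probability kernel $\kappa_t(\omega,\cdot)$, depending only on $P$, with the following property. For every $\mathcal F^0$-measurable $\xi\in L^1(P)$, the martingale $\mathbb E[\xi\mid\mathcal F_t]$ has jump integrand*

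$$\int\xi\,d\kappa_t(\omega^{t,z},\cdot)-\int\xi\,d\kappa_t(\omega^{t,\partial},\cdot).$$

*An integral that does not converge absolutely is read as $0$.*

In particular, the closed derivative $\nabla^P_JY$ of [BC] equals the pathwise derivative $\nabla_JF$ for every square-integrable martingale $Y$.

One can also arrange that the vertical derivative of $F$ equals $\phi$, by assigning the value $F(t,\omega)+v\cdot\phi_t(\omega)$ to a vertical perturbation of size $v$. This is only a convention, since $P$ does not charge the perturbed paths.

### 2.3 Sharp bounds

Let $1<p<\infty$, $p^*=\max(p,p/(p-1))$, $\alpha,\gamma\in\mathbb R$, and let $\mathbb B$ be a Banach space. Let $C_{p,\mathbb B}(\alpha,\gamma)\in[0,\infty]$ be the least $C$ such that

$$\Big\|\sum\theta_kd_k\Big\|_p\le C\Big\|\sum d_k\Big\|_p$$

for all finite sequences of simple $\mathbb B$-valued martingale differences and all constants $\theta_k\in\{\alpha,\gamma\}$.

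Burkholder [Bu1] proved $C_{p,\mathbb R}(1,-1)=p^*-1$. The number $c_p=C_{p,\mathbb R}(1,0)$ is Choi's constant [Ch]. As $p\to\infty$,

$$c_p=\tfrac p2+\tfrac12\log\tfrac{1+e^{-2}}2+O(1/p).$$

**Theorem B.** *On any filtered space as in §2.1, let $Y=M+N$ be the decomposition of a martingale with $Y_0=0$.*

*(i) If $Y$ is real and $\lambda>0$, then*

$$\lambda\,P\big(\sup_t\max(|M_t|,|N_t|)\ge\lambda\big)\le\mathbb E|Y_T|.$$

*(ii) If $Y_T\in L^p$ takes values in a finite-dimensional subspace of $\mathbb B$, and $Y$ is decomposed coordinatewise, then $M$ and $N$ are $L^p$ martingales and*

$$\|\alpha M_T+\gamma N_T\|_p\le C_{p,\mathbb B}(\alpha,\gamma)\,\|Y_T\|_p .$$

*In particular, for real $Y$,*

$$\max(\|M_T\|_p,\|N_T\|_p)\le c_p\|Y_T\|_p,\qquad \|M_T-N_T\|_p\le(p^*-1)\|Y_T\|_p .$$

*(iii) If $Y$ is real and $Y_T\in L^p$, then*

$$(p^*-1)^{-1}\|Y_T\|_p\le\big\|([M]_T+[N]_T)^{1/2}\big\|_p\le(p^*-1)\|Y_T\|_p .$$

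*The constants in (i) and (ii) are best possible, even for Poisson $J$.*

For $p=2$, part (iii) says that $Y\mapsto M$ is an orthogonal projection. If also $a\equiv0$, it is the energy identity of [BC].

### 2.4 Aggregation

Let $\Omega$ be the Skorokhod space of $\mathbb R^d$-valued paths starting at $0$, with canonical process $S$. For a nonempty Borel set $\Theta$ of Lévy triplets, let $\mathfrak P_\Theta$ be the set of semimartingale laws whose differential characteristics lie in $\Theta$ [NN]. The value function of a bounded Borel payoff $\xi$ is

$$V_t(\omega)=\sup_{P\in\mathfrak P_\Theta}\mathbb E^P[\xi(\omega\otimes_t\cdot)],\tag{6}$$

where $\otimes_t$ is concatenation at time $t$.

For any process $V$, write $V^+_t=\lim_{r\downarrow t,\,r\in\mathbb Q}V_r$ for $t<T$, with $r>t$, and $V^+_T=V_T$. For (6), $V^+$ is the first component of the solution of the second-order BSDE with zero generator. The increasing process in such equations is predictable [KPZ]. So, for any generator, the integrand $U^P$ of the equation is the jump integrand under $P$ in the sense of (4).

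**Theorem C.**

*(i) Let $\mathfrak P$ be any set of laws, and let $Y$ be a special semimartingale under each. If one functional $F$ is indistinguishable from $Y$ under every $P\in\mathfrak P$, then $\nabla_JF$ is a jump integrand of $Y$ under every $P\in\mathfrak P$.*

*Such an $F$ exists if $Y=V^+$ under every $P$, where the $V_r$ are Borel and, for some modulus $\varrho$,*

$$|V_r(\omega)-V_r(\omega')|\le\varrho\big(\sup_{s\le r}|\omega_s-\omega'_s|\big).\tag{7}$$

*The existence of $F$ passes to limits with $\sup_{P\in\mathfrak P}\mathbb E^P[1\wedge\sup_t|Y^n_t-Y_t|]\to0$.*

*(ii) Let $d=T=1$. Let $\mathfrak P_\Theta$ consist of the martingale laws with unit jumps at rate $1$ and diffusion characteristic in $[1,2]$. There is a Borel payoff $\xi:\Omega\to\{-1,0\}$ for which no field is a jump integrand of $V^+$ under every $P\in\mathfrak P_\Theta$. This already fails for two equivalent laws. For raw predictable fields, it also fails for two laws with the predictable representation property.*

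*(iii) Let $V$ be bounded and universally measurable on $[0,T]\times\Omega$, with $V(t,\omega)=V(t,\omega^t)$. Let $P$ be any law such that*

$$\mathbb EV_\sigma\ge\mathbb EV_\tau\quad\text{for all raw stopping times }\sigma\le\tau\le T.\tag{8}$$

*Then $\nabla_JV$ agrees $m$-a.e. with an integrable predictable field, and*

$$V^+=V^+_0+\phi\cdot X+(\nabla_JV)*(J-\mu)+N-K .$$

*Here $\phi$ and $N$ are those of (4), and $K$ is adapted, càdlàg and nondecreasing. The compensator of $K$ is the Doob–Meyer increasing process of $V^+$.*

Part (i) involves no generator. It covers the construction in [KPZ], which uses uniformly continuous data and limits of such data.

Part (iii) applies to (6) under all $P\in\mathfrak P_\Theta$ at once. Indeed, by [NN, Theorem 2.1], $\mathfrak P_\Theta$ is analytic and stable under conditioning at raw stopping times, and (6) has the tower property at such times. The last two facts give (8). The first makes (6) upper semianalytic in $(t,\omega)$, hence universally measurable.

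We do not prove (iii) for nonzero generators.

## 3. Two lemmas

Both lemmas hold on any filtered space as in §2.1.

**Lemma 1.**

*(a) Every thin set in $\mathcal L$ is a countable disjoint union of graphs of observable times.*

*(b) An $\mathcal L$-measurable process that vanishes at every observable time is zero.*

*(c) If $N$ is a residual and $\tau$ is observable, then $\mathbb E[\Delta N_\tau\mid\mathcal G_\tau]=0$.*

*(d) Let $N$ be a residual and let $H$ be $\mathcal L$-measurable, with $\{H\ne0\}$ thin and $\mathbb E\sum_t|H_t\Delta N_t|<\infty$. Then $\mathbb E\sum_tH_t\Delta N_t=0$.*

*Proof.* (a) Partition $\Omega\times(0,T]\times E$ into predictable sets $B_n$ of finite $m$-measure, and let $Z^n_t=\int_{(0,t]\times E}1_{B_n}\,dJ$. The graph of the $k$-th jump time of $Z^n$ is

$$\{(\omega,t,\beta_t)\in B_n,\ Z^n_{t-}=k-1\}\in\mathcal L.$$

These graphs partition $D$.

Let $\Gamma\in\mathcal L$ be thin. There is a predictable set $\Gamma'$ with $\Gamma\setminus D=\Gamma'\setminus D$. It lies in $\Gamma\cup D$, so it is thin. Hence it is a disjoint union of graphs of predictable times $\sigma_k$ [JS, I.2.23]. Now intersect the graphs partitioning $D$ with $\Gamma$, and the graphs of the $\sigma_k$ with $D^c$.

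(b) Let $H$ be such a process. By (a), it vanishes on $D$. So $\{H\neq0\}=\Gamma'\setminus D$ for a predictable $\Gamma'$. By (2), $\{a=1\}\subset D$.

If $H$ is not zero, then $\Gamma'\cap\{a<1\}$ is not evanescent. The predictable section theorem gives a predictable time $\sigma$ with graph in this set and $P(\sigma\le T)>0$. Then

$$P(H_\sigma\ne0,\ \sigma\le T)=\mathbb E[(1-a_\sigma)1_{\{\sigma\le T\}}]>0.$$

This is a contradiction, since $\sigma$ is observable.

(c) For any stopping time $\rho$ we have $\{\tau\le\rho\}\in\mathcal F_{\tau-}$. So by localization we may assume $\sup|N|\in L^1$. It suffices to show $\mathbb E\sum H\Delta N=0$ when $H=h(\cdot,\beta)$ vanishes off the graph of $\tau$ and $h$ is bounded.

The sum over $D$ has mean zero by (3). Take the $\sigma_k$ from (a), with $\Gamma$ the graph of $\tau$. The sum over $D^c$ is

$$\sum_k\big[h(\sigma_k,\partial)\Delta N_{\sigma_k}-h(\sigma_k,\partial)\Delta N_{\sigma_k}1_D(\sigma_k)\big].$$

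In each bracket, the first term has mean zero because $\sigma_k$ is predictable, and the second has mean zero by (3). At most one bracket is nonzero on each path, so the sum and the expectation commute.

(d) This follows from (a) and (c). ∎

This gives uniqueness in (4). If $M$ is both an integral and a residual, then $\Delta M=0$ by (b) and (c). So $M=\phi\cdot X$, and $[M,X]=0$ forces $M=0$.

**Lemma 2.** *Let $L$ be a local martingale with $\Delta L_t=h(t,\beta_t)$, where $h$ is a finite predictable field on $E_\partial$. Then $\psi(t,z)=h(t,z)-h(t,\partial)$ is integrable, and $\psi*\tilde J$ is the purely discontinuous part of $L$.*

*Proof.* We have

$$\Delta L_t=h(t,\partial)+\psi(t,\beta_t)1_D(t).$$

At a predictable time $\sigma$, we have $\mathbb E[|\Delta L_\sigma|\mid\mathcal F_{\sigma-}]<\infty$ and $\mathbb E[\Delta L_\sigma\mid\mathcal F_{\sigma-}]=0$. By (2), $\hat\psi_\sigma$ converges absolutely and equals $-h(\sigma,\partial)$.

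By predictable section, this holds at all times simultaneously. Hence $\tilde\psi=\Delta L$. Finally, $(\sum(\Delta L)^2)^{1/2}$ is locally integrable for every local martingale. ∎

## 4. Proof of Theorem A

(i) The process $Y-\Delta N=Y_-+\Delta A+\Delta M$ is $\mathcal L$-measurable, so it is indistinguishable from a functional. By Lemma 1(c), this is a value functional of $Y$. By Lemma 1(b), any two value functionals are indistinguishable on $(0,T]$.

(ii) By (i), $\Delta M_t=h(t,\beta_t)$, where

$$h(t,z)=F(t,\omega^{t,z})-Y_{t-}-\Delta A_t .$$

This field is finite and predictable, and $h(t,z)-h(t,\partial)=\nabla_JF(t,z)$. Apply Lemma 2 to $M$.

(iii) Identify $\Omega$ with a Borel subset of $[0,1]$. For rational $r$, let $F^r$ be a value functional of the martingale $P(\omega\le r\mid\mathcal F_t)$.

Consider the set of $(t,\omega)$ for which $r\mapsto F^r(t,\omega)$ is the restriction to $\mathbb Q$ of the distribution function of a probability carried by $\Omega$. This set is measurable and non-anticipative. On it, let $\kappa_t(\omega,\cdot)$ be that probability. Elsewhere, let $\kappa_t(\omega,\cdot)=\delta_{\omega^t}$.

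For observable $\tau$, optional sampling gives $F^r_\tau=P(\omega\le r\mid\mathcal G_\tau)$ for all rational $r$. So $\kappa_\tau$ is a regular conditional law given $\mathcal G_\tau$. Therefore $\int\xi\,d\kappa_t(\omega,\cdot)$ is a value functional of $\mathbb E[\xi\mid\mathcal F_t]$, and (ii) applies. ∎

## 5. Proof of Theorem B

The next lemma shows that, although $M$ and $N$ may jump together, they behave as if $M$ moved first and $N$ second.

**Lemma 3.** *Let $M$ be an $\mathbb R^n$-valued integral and $N$ an $\mathbb R^n$-valued residual, both with integrable suprema. Let $U:\mathbb R^n\times\mathbb R^n\to\mathbb R$ be convex in each of its two arguments. If $U$ is Lipschitz, or if $M$ and $N$ are bounded, then*

$$\mathbb E\,U(M_T,N_T)\ge U(0,0).$$

*Proof.* A finite biconvex function is locally Lipschitz, and mollification preserves biconvexity. So we may assume that $U(u,v)$ is smooth, with bounded gradient on a product of convex sets containing the values of $M$ and $N$.

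Apply Itô's formula. The two stochastic integrals are martingales. There is no mixed second-order term, because $[N,X]=0$. The other two second-order terms are nonnegative. The jump term at time $t$ is

$$\begin{aligned}
&\big[U(M_t,N_{t-})-U(M_{t-},N_{t-})-U_u(M_{t-},N_{t-})\cdot\Delta M_t\big]\\
&+\big[U(M_t,N_t)-U(M_t,N_{t-})-U_v(M_t,N_{t-})\cdot\Delta N_t\big]+H_t\cdot\Delta N_t ,
\end{aligned}$$

where $H_t=U_v(M_t,N_{t-})-U_v(M_{t-},N_{t-})$. Both brackets are nonnegative, by convexity in $u$ and in $v$ respectively.

The process $H$ is bounded and $\mathcal L$-measurable. On each path, $|H|$ is at most a constant times $|\Delta M|$. Thus $\{H\ne0\}$ is thin, and $\Sigma_t=\sum_{s\le t}|H_s||\Delta N_s|$ is finite.

Let $\rho_k=\inf\{t:\Sigma_t\ge k\}\wedge T$. Then $\Sigma_{\rho_k}\le k+C\sup|N|$ is integrable. Lemma 1(d) gives $\mathbb E\sum_{t\le\rho_k}H_t\cdot\Delta N_t=0$. Hence $\mathbb E\,U(M_{\rho_k},N_{\rho_k})\ge U(0,0)$. Let $k\to\infty$ and use dominated convergence. ∎

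**Proof of (i).** Use Burkholder's function

$$\zeta(u,v)=\begin{cases}1+uv,&\max(|u|,|v|)<1,\\ |u+v|,&\text{otherwise.}\end{cases}$$

It is Lipschitz and symmetric. For $|v|<1$, its successive slopes in $u$ are $-1,v,1$. For $|v|\ge1$, it equals $|u+v|$. So $\zeta$ is biconvex. Moreover,

$$\zeta(u,v)\le|u+v|+1_{\{\max(|u|,|v|)<1\}}.$$

Let $\rho\le T$ be a stopping time such that $M^\rho$ and $N^\rho$ have integrable suprema. Since $\zeta(0,0)=1$, Lemma 3 gives

$$P(\max(|M_\rho|,|N_\rho|)\ge1)\le\mathbb E|Y_\rho|\le\mathbb E|Y_T| .$$

Take for $\rho$ the minimum of a localizing time and the first time that $\max(|M|,|N|)\ge1$. In the limit,

$$P(\sup_t\max(|M_t|,|N_t|)>1)\le\mathbb E|Y_T|.$$

Apply this to $Y/\lambda'$ and let $\lambda'\uparrow\lambda$.

**A dense class.** Let $\mathcal B$ be the vector space of real martingales, null at $0$, for which $M$ and $N$ are bounded. If $Y$ is bounded, Lemma 1(c) gives $\Delta M_\tau=\mathbb E[\Delta Y_\tau\mid\mathcal G_\tau]$ at observable times. By Lemma 1(a), $M$ then has bounded jumps, and so does $N$. By stopping, $\mathcal B$ is dense in the space of $L^p$ martingales null at $0$.

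**Proof of (ii).** Assume $C=C_{p,\mathbb B}(\alpha,\gamma)<\infty$, and work in the given finite-dimensional subspace. Put

$$\Phi(u,v)=\|\alpha u+\gamma v\|^p-C^p\|u+v\|^p,$$

$$U(u,v)=\sup\ \mathbb E\,\Phi\Big(u+\sum_{k\text{ odd}}d_k,\ v+\sum_{k\text{ even}}d_k\Big).$$

The supremum is over finite simple martingale difference sequences with $\mathbb Ed_1=0$. Then $U\ge\Phi$ and $U(0,0)=0$.

The function $U$ is concave in $u$. Indeed, if $u=su_1+(1-s)u_2$ with $0<s<1$, take a first step to $u_1$ or $u_2$ with probabilities $s$ and $1-s$. Take a zero second step, and continue with any sequence admissible for $(u_i,v)$. Concavity in $v$ is proved in the same way.

The inequalities $U(u,0)+U(-u,0)\le0$ and $U(u,v)+U(u,-v)\le2U(u,0)$ show that $U$ is finite. If $M$ and $N$ are bounded, Lemma 3 applied to $-U$ gives

$$\mathbb E\,\Phi(M_T,N_T)\le\mathbb E\,U(M_T,N_T)\le0,$$

which is the required inequality.

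For a general real $Y$, take $Y^n\in\mathcal B$ converging to $Y$ in $L^p$. By the bounded case, with constant $c_p<\infty$, the martingales $M^n$ and $N^n$ are Cauchy in $L^p$. By (i), their limits are $M$ and $N$. Applying this to each coordinate completes the proof.

**Proof of (iii).** On a Hilbert space, Burkholder's function

$$u_p(x,y)=p(1-1/p^*)^{p-1}\big(|y|-(p^*-1)|x|\big)(|x|+|y|)^{p-1}$$

majorizes $|y|^p-(p^*-1)^p|x|^p$. Also, $s\mapsto u_p(x+sh,y+sh')$ is concave whenever $|h'|\le|h|$ [Bu2].

Let $Y\in\mathcal B$ and $0=t_0<\dots<t_n=T$. Write $\delta_k$ for the increment over $(t_{k-1},t_k]$. Take orthonormal vectors $e_0,e_1,e_1',\dots,e_n,e_n'$, and set

$$x_k=Y_{t_k}e_0,\qquad y_k=\sum_{i\le k}(\delta_iM\,e_i+\delta_iN\,e_i').$$

For fixed $x,y$, the function

$$(r,s)\mapsto u_p\big(x+(r+s)e_0,\ y+re_k+se'_k\big)$$

is biconcave. Apply Lemma 3 to its negative, and to the integrals of $1_{\Lambda\times(t_{k-1},t_k]}$ against $M$ and $N$, where $\Lambda\in\mathcal F_{t_{k-1}}$. Approximating $(x_{k-1},y_{k-1})$ uniformly by simple variables gives

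$$\mathbb E\,u_p(x_k,y_k)\le\mathbb E\,u_p(x_{k-1},y_{k-1}).$$

Hence $\|y_n\|_p\le(p^*-1)\|Y_T\|_p$. Exchanging the two arguments of $u_p$ gives $\|Y_T\|_p\le(p^*-1)\|y_n\|_p$.

As the mesh tends to zero, $|y_n|^2\to[M]_T+[N]_T$ in probability. The upper bound with exponent $2p$ makes $|y_n|^p$ uniformly integrable. This proves (iii) on $\mathcal B$. The general case follows from density, (ii), and the Burkholder–Davis–Gundy inequality.

**Sharpness.** We use the standard embedding of discrete martingales; compare [Ya]. Let $X=0$. Let $\mathbb F$ be generated by a Poisson measure $J$ with Lebesgue intensity on $(0,T]\times\mathbb R_+$ and an independent Brownian motion $W$.

A simple martingale difference sequence can be realized on independent uniform variables $\eta_k$ so that each $d_k$ is a finite sum of terms $f(\eta_1,\dots,\eta_{k-1})g(\eta_k)$. Here $f$ and $g$ are bounded and $g(\eta_k)$ is centred.

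Fix a partition $(t_k)$. If $\theta_k=\alpha$, take $\eta_k$ to be a function of the smallest mark of $J$ in $(t_{k-1},t_k]$. Otherwise take it to be a function of $W_{t_k}-W_{t_{k-1}}$.

By the Poisson and Brownian representation theorems, $d_k$ is an integral against $\tilde J$ in the first case and against $W$ in the second. Integrals against $W$ are residuals. So $Y_T=\sum d_k$ gives $\alpha M_T+\gamma N_T=\sum\theta_kd_k$, and (ii) is sharp.

Equality holds in (i) when $\lambda=1$ and $Y_T=\pm1$ is a centred function of $J$. ∎

## 6. Proof of Theorem C

### Part (i)

The first assertion is Theorem A(ii), because $F$ is a value functional under every $P\in\mathfrak P$.

Under (7), put $F(T,\cdot)=V_T$ and

$$F(t,\omega)=\limsup_{r\downarrow t,\ r\in\mathbb Q}V_r(\omega^t)\qquad(t<T),$$

replacing infinite values by $0$. This is a functional. By right continuity of $\omega$,

$$|V_r(\omega)-V_r(\omega^t)|\le\varrho\big(\sup_{t\le s\le r}|\omega_s-\omega_t|\big)\to0\qquad(r\downarrow t).$$

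So $F=V^+$ wherever that limit exists and is finite.

For limits, choose a subsequence along which the stated distances are summable. It converges uniformly in $t$, almost surely under every $P$. The upper limit of the corresponding functionals, set to $0$ where infinite, represents $Y$.

### Part (ii)

Let $\tau$ be the first time that $|\Delta S|\ge1$. Put $\xi=-1$ if

$$\tau<1\quad\text{and}\quad\limsup_{h\downarrow0}\frac{|S_{\tau+h}-S_\tau|}{\sqrt{2h\log\log(1/h)}}\le1,$$

and $\xi=0$ otherwise. This payoff is Borel.

Let $W$ be a Brownian motion and $\Pi$ an independent unit-rate Poisson process. For $q\in[0,1]$, let $P_q$ be the law of

$$\int_0^t\sqrt{c_s}\,dW_s+\Pi_t-t .$$

Here $c=2$ up to the first jump of $\Pi$. Afterwards, an independent coin sets $c=1$ with probability $q$, and $c=2$ otherwise.

Both martingale parts are adapted to the filtration of their sum, so $P_q\in\mathfrak P_\Theta$. Also $P_q=qP_1+(1-q)P_0$. By the law of the iterated logarithm, $\xi=-1$ almost surely exactly when $\tau<1$ and the coin sets $c=1$.

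We compute the value function. If $t\le\tau(\omega)$, continuing with $P_0$ gives payoff $0$, the largest possible value. If $t>\tau(\omega)$, the payoff is already determined. Therefore

$$V_t=\xi\,1_{\{\tau<t\}},\qquad V^+_t=\xi\,1_{\{\tau\le t\}} .$$

Let $\psi$ be a jump integrand of $V^+$ under $P_q$. We have $a\equiv0$, and $\tau$ is observable and totally inaccessible. So $\Delta A_\tau=0$ and $\Delta M_\tau=\psi(\tau,1)$. The coin is independent of $(\tau,\omega^\tau)$, so Lemma 1(c) gives

$$\psi(\tau,1)=\mathbb E^{P_q}[\xi\mid\tau,\omega^\tau]=-q\qquad P_q\text{-a.s. on }\{\tau<1\}.$$

The laws $P_{1/3}$ and $P_{2/3}$ are equivalent and charge $\{\tau<1\}$. Hence no field serves both.

Under $P_0$ and $P_1$, the filtration is that of $(W,\Pi)$, so both laws have the representation property. They agree on $\sigma(\tau,\omega^\tau)$. If $\psi$ is raw predictable, then $\psi(\tau,1)$ is measurable for this $\sigma$-field. So it cannot equal $0$ under $P_0$ and $-1$ under $P_1$.

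### Part (iii)

Testing (8) with two-valued stopping times shows that $V$ is a supermartingale at deterministic times. So $Y=V^+$ is a bounded càdlàg $\mathbb F$-supermartingale. Write

$$Y=Y_0+\phi\cdot X+(\nabla_JF)*\tilde J+N-\bar K,\tag{9}$$

where $F$ is a value functional of $Y$ under $P$, and $\bar K$ is the Doob–Meyer increasing process.

Put $R=V-F$ on $(0,T]$. Since $\omega^T=\omega$, we have $R_T=0$ almost surely. Positive raw stopping times are observable, because the indicators of their graphs are functionals.

**Step 1: $R$ is nonnegative and controlled by $\bar K$.** Let $\tau_1,\dots,\tau_n$ be raw stopping times with values in $(0,T]\cup\{\infty\}$ and almost surely disjoint graphs. For $s<t\le T$ and $\Lambda\in\mathcal F^0_s$, we claim

$$0\le\mathbb E\Big[1_\Lambda\sum_iR_{\tau_i}1_{\{s\le\tau_i<t\}}\Big]\le\mathbb E[1_\Lambda(V_s-V_t)].\tag{10}$$

To prove this, replace $\tau_i$ by $t$ off $\Lambda\cap\{s\le\tau_i<t\}$, and sort the times in increasing order. They remain raw stopping times. Put $\tau_{n+1}=t$, and let $\tau_0$ equal $s$ on $\Lambda$ and $t$ elsewhere. For $1\le i\le n$, set

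$$\tau_i^k=\frac{\lfloor k\tau_i\rfloor+1}{k}\wedge\tau_{i+1}.$$

By (8), the mean of $V$ is nonincreasing along $\tau_0\le\tau_1\le\tau_1^k\le\tau_2\le\dots\le t$. Hence

$$0\le\sum_{i=1}^n\mathbb E[V_{\tau_i}-V_{\tau_i^k}]\le\mathbb E[1_\Lambda(V_s-V_t)].$$

On $\{\tau_i=t\}$ the $i$-th difference vanishes. On $\{\tau_i<t\}$ we have $\tau_i<\tau_{i+1}$, so $V_{\tau_i^k}\to Y_{\tau_i}$. Also $\mathbb E[Y_{\tau_i};\tau_i<t]=\mathbb E[F_{\tau_i};\tau_i<t]$. Bounded convergence proves (10).

Apply the lower bound in (10) to the restrictions of one positive raw time $\tau$ to events in $\sigma(\tau,\omega^\tau)$. Since $R_\tau$ is measurable for the completion of this $\sigma$-field, we get $R_\tau\ge0$.

In the upper bound, approach $s$ and $t$ from the right along rationals, keeping $t$ fixed if $t=T$. This gives

$$\mathbb E\Big[1_\Lambda\sum_iR_{\tau_i}1_{\{s<\tau_i\le t\}}\Big]\le\mathbb E[1_\Lambda(\bar K_t-\bar K_s)].\tag{11}$$

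**Step 2: $R(t,\omega^{t,\partial})=0$ holds $m$-a.e. on $\{a=0\}$.** Choose a predictable field $g>0$ with $\int g\,dm<\infty$, and set

$$Z_t=\int_{(0,t]\times E}g\,1_{\{a=0\}}\,d\mu .$$

This process is continuous and increasing. The times $\sigma_u=\inf\{t:Z_t\ge u\}$, for $u>0$, are predictable and have disjoint graphs.

A positive predictable time is almost surely equal to a raw stopping time [JS, I.2.17]. By Step 1, the numbers $\mathbb E[R_{\sigma_u};\sigma_u\le T]$ are nonnegative and their finite sums are bounded. So $R_{\sigma_u}=0$ almost surely for all but countably many $u$. Thus

$$\mathbb E\int|R|\,dZ=\int_0^\infty\mathbb E[|R_{\sigma_u}|;\sigma_u\le T]\,du=0 .$$

Since $dZ$ does not charge $D$, and $\omega^{t,\partial}=\omega^t$ off $D$, the claim follows.

**Step 3: the increasing process.** The set $D'=D\cup\{a>0\}$ is a countable disjoint union of graphs of raw stopping times. For $D$, use the successive times at which $1/|\Delta S|\in[k,k+1)$, for $k\ge0$. For $\{a>0\}\setminus D$, use predictable times restricted to the event of no jump.

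By Step 1 and monotone convergence,

$$B_t=\sum_{s\le t}R_s1_{D'}(s)$$

is adapted, nondecreasing and integrable. Let $\bar B$ be its compensator. The sets $\Lambda\times(s,t]$ in (11) form a semiring that generates $\mathcal P$ up to evanescence. Hence $\bar K-\bar B$ is nondecreasing.

Since $V$ is universally measurable and $m$ is $\sigma$-finite, there is a Borel functional $V'$ that agrees with $V$ at both $(t,\omega^{t,z})$ and $(t,\omega^{t,\partial})$, for $m$-a.e. $(\omega,t,z)$. The measure $m$ is the Doléans measure of both $J$ and $\mu$. Hence $V'=V$ on $D$ and on $\{a>0\}\setminus D$.

Put $R'=V'-F$. The finite-variation martingale $B-\bar B$ has jumps $h(t,\beta_t)$, where

$$h(t,z)=R'(t,\omega^{t,z})-\Delta\bar B_t\quad(z\in E),\qquad h(t,\partial)=R'(t,\omega^{t,\partial})1_{\{a_t>0\}}-\Delta\bar B_t .$$

By Step 2, $h(t,z)-h(t,\partial)=\nabla_JV-\nabla_JF$ holds $m$-a.e. Lemma 2 therefore gives

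$$B-\bar B=(\nabla_JV-\nabla_JF)*\tilde J.$$

Substituting this in (9) yields the stated formula, with

$$K=B+(\bar K-\bar B).$$

This process is nondecreasing, and its compensator is $\bar K$. ∎
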